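\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\Omega}
\newcommand{\dd}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Uniform estimates for $\db$]
{Uniform Estimates for $\db$ on Biholomorphic Images of the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Berndtsson by giving, for every $n\ge2$, a bounded biholomorphic image of the unit ball of $\C^n$ on which $\db$ has no uniform estimates. Its boundary is real analytic except at one point. We also prove that no such example can have Lipschitz boundary.
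\end{abstract}

\maketitle

\section{Introduction}

Bounded solutions of the $\db$-equation are the subject of work by Grauert-Lieb \cite{GL}, Henkin \cite{Henkin}, Sibony \cite{Sibony}, Forn\ae ss-Sibony \cite{FS}, Berndtsson \cite{Berndtsson} and many more.

The property that concerns us is the following.

\begin{definition}
Let $\W\subset\C^n$ be a bounded domain. We say that $\db$ has \emph{uniform estimates} on $\W$ if there is a constant $C$ such that every smooth bounded $\db$-closed form $f=\sum f_j\,d\bar z_j$ on $\W$ can be written as $f=\db u$ with
\begin{equation}\label{uniform}
\sup_\W|u|\le C\sup_\W|f|,\qquad\text{where } |f|^2=\sum|f_j|^2.
\end{equation}
\end{definition}

For $n=1$ the Cauchy transform gives (\ref{uniform}) on every bounded domain, however rough its boundary. For $n\ge2$, Grauert-Lieb \cite{GL} and Henkin \cite{Henkin} proved (\ref{uniform}) on strongly pseudoconvex domains, and in particular on the unit ball $\B$.

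Let $F:\B\to\W$ be a biholomorphic map onto a bounded domain. The pullback of a bounded form by $F$ need not be bounded, so the estimate on $\B$ cannot simply be carried over to $\W$. Berndtsson asked whether (\ref{uniform}) nevertheless holds on every such $\W$. This is Problem 6.4.4 in the 1995 list \cite{List}.

Several pseudoconvex domains without uniform estimates are known. Sibony \cite{Sibony} found one with smooth boundary in $\C^3$, Berndtsson \cite{Berndtsson} found one in $\C^2$, and Du \cite{Du} has recently found one with real analytic boundary. None of them is biholomorphic to the ball, because a smoothly bounded image of the ball is strongly pseudoconvex by Bell's extension theorem \cite{Bell}.

We show that Berndtsson's question has a negative answer for all $n\ge2$. The examples are the domains
\begin{equation}\label{shear}
\W_g=\{z\in\D\times\C^{n-1}:\ |z_1|^2+|z_2-g(z_1)|^2+|z_3|^2+\dots+|z_n|^2<1\},
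\end{equation}
where $g$ is a suitable bounded holomorphic function on the unit disc $\D$. The domain $\W_g$ is the image of $\B$ under $F_g(z)=(z_1,z_2+g(z_1),z_3,\dots,z_n)$.

We also show that the answer is positive whenever $\W$ has Lipschitz boundary. The main step is to prove that $F$ is then H\"older continuous. The closest earlier results that we know concern convex $\W$. There Bracci-Gaussier \cite{BG} proved that $F$ extends to a homeomorphism of the closures, and Zimmer \cite{Zimmer} obtained a power bound for the size of discs near the boundary from Gromov hyperbolicity. We do not decide the case of boundaries that are graphs of merely H\"older functions.

Section 2 contains the counterexample. In section 3 we find the sharp growth condition on $F'$ under which (\ref{uniform}) holds. We also see there that $L^p$ estimates hold on every bounded image of the ball for $2\le p<\infty$, in contrast with general pseudoconvex domains \cite{FS}. Section 4 treats Lipschitz boundaries.

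Throughout, $n\ge2$ and $\dd(z)=1-|z|^2$, both on $\D$ and on $\B$. The letter $C$ denotes constants that may change from line to line.

\section{Construction of a domain without uniform estimates}

For a holomorphic function $g$ on $\D$ put
$$
L(g)=\sup_m\int_\D|(g\circ m)'|\,dA=\sup_m\int_\D|g'|\,|m'|\,dA,
$$
where $m$ runs over the automorphisms of $\D$. The two expressions agree by a change of variables.

\begin{prop}\label{criterion}
Let $g$ be a bounded holomorphic function on $\D$ with $L(g)=\infty$. Then there is a bounded continuous $(0,1)$-form $f$ on $\C^n$, smooth and $\db$-closed on $\W_g$, such that $\db u=f$ has no bounded solution on $\W_g$.
\end{prop}

\begin{proof}
The analytic disc $\phi(\z)=(\z,g(\z),0,\dots,0)$ lies in $\W_g$. Write $\phi^*f=q\,d\bar\z$. We will find $f$, and a function $h$ in the Hardy space $H^1(\D)$, such that
\begin{equation}\label{goal}
\re(qh)\ge0,\qquad \int_\D\re(qh)\,dA=\infty.
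\end{equation}
This suffices. Any solution $u$ is smooth and satisfies $\p(u\circ\phi)/\p\bar\z=q$, so Stokes' theorem gives
$$
\int_{|\z|=r}(u\circ\phi)\,h\,d\z=2i\int_{|\z|<r}qh\,dA,\qquad 0<r<1.
$$
By (\ref{goal}) the right side is unbounded as $r\to1$. Since $h\in H^1$, the function $u$ is unbounded.

\medskip
\noindent{\bf Construction of $h$.}
\medskip

Choose automorphisms $m_k$ with $\int_\D|g'||m_k'|\,dA\ge4^k$. The mean of $|m_k'|$ on the unit circle is $1$. Let $h\in H^1$ be the outer function whose modulus on the circle is $1+\sum_{k\ge1}2^{-k}|m_k'|$. Then $|h|\ge1$ and $|h|\ge2^{-k}|m_k'|$ on $\D$ for every $k$. Hence
\begin{equation}\label{div}
\int_\D|g'h|\,dA=\infty.
\end{equation}

The function $\log|h|$ is harmonic and $0\le\log|h|\le\log(C/\dd)$. Harnack's inequality for this function and Cauchy's estimate for $g$ give
\begin{equation}\label{cauchy}
|h'/h|\le C\dd^{-1}\log(C/\dd),\qquad |g''|\le C\dd^{-2}.
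\end{equation}

\medskip
\noindent{\bf Construction of $f$.}
\medskip

Where $g'$ is large, the graph of $g$ is locally also a graph over the $z_2$-axis. We prescribe $f$ on small pieces of the graph and extend it so that it does not depend on $z_1$. Extension from a curve along a coordinate direction is used in the same way for plurisubharmonic functions in \cite[Section 3]{FL}.

Put $r(a)=\dd(a)^{5/4}$ and
$$
E=\{a\in\D:\ \dd(a)<\dd_0,\ |g'(a)|\ge\dd(a)^{-7/8}\},
$$
where $\dd_0>0$ is small. Let $a\in E$ and $|\z-a|\le15\,r(a)$. Then $\dd(a)/2\le\dd(\z)\le2\dd(a)$, and (\ref{cauchy}) gives
$$
|g'(\z)-g'(a)|\le C\dd(a)^{-3/4},\qquad
\left|\log\frac{h(\z)}{h(a)}\right|\le C\dd(a)^{1/4}\log\frac{C}{\dd(a)}.
$$
Also $r(a)|g'(a)|\ge\dd(a)^{3/8}$. So we can fix $\dd_0$ such that, for all these $a$ and $\z$,
\begin{equation}\label{flat}
\left|\frac{g'(\z)}{g'(a)}-1\right|\le\frac1{10},\qquad
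\left|\frac{h(\z)}{h(a)}-1\right|\le\frac1{10},\qquad
\sqrt{\dd(\z)}\le\frac{r(a)|g'(a)|}{10}.
\end{equation}

Since $h\in H^1$, the function $\dd^{-7/8}|h|$ is integrable on $\D$. Thus (\ref{div}) implies $\int_E|g'h|\,dA=\infty$. By Vitali's covering lemma there are points $a_j\in E$, with $r_j=r(a_j)$, such that the discs $\Delta_j=\{|\z-a_j|<3r_j\}$ are disjoint and the discs $\{|\z-a_j|<15r_j\}$ cover $E$. A compact subset of $\D$ meets only finitely many $\Delta_j$, because the radii of those that meet it are bounded below. From (\ref{flat}) we get $\sum r_j^2|g'(a_j)h(a_j)|=\infty$. Choose $0<s_j\le1$ with $s_j\to0$ and
\begin{equation}\label{sum}
\sum_j s_jr_j^2\,|g'(a_j)h(a_j)|=\infty.
\end{equation}

Let $\chi:\C\to[0,1]$ be smooth, with compact support in $\D$, and equal to $1$ for $|\z|\le1/2$. Choose $\theta_j$ with $|\theta_j|=1$ and $\theta_j\overline{g'(a_j)}h(a_j)>0$. Define
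$$
\pi_j(z_2)=\frac{z_2-g(a_j)}{r_jg'(a_j)},\qquad
f^{(j)}=\theta_j\,\chi\left(\frac{z_1-a_j}{3r_j}\right)\chi(\pi_j(z_2))\,d\bar z_2,
$$
and let $f=\sum s_jf^{(j)}$. The terms have disjoint supports and $s_j\to0$, so $f$ is bounded and continuous on $\C^n$. The sum is locally finite on $\W_g$, so $f$ is smooth there.

We check that $f$ is $\db$-closed on $\W_g$. Let $z\in\W_g$ with $z_1\in\Delta_j$. Then $|z_2-g(z_1)|<\sqrt{\dd(z_1)}$, and (\ref{flat}) gives
$$
\left|\pi_j(z_2)-\frac{z_1-a_j}{r_j}\right|\le\frac3{10}+\frac1{10}=\frac25.
$$
Hence $f^{(j)}=0$ on the part of $\W_g$ where $|z_1-a_j|>\frac75r_j$. On the part where $|z_1-a_j|<\frac32r_j$ we have $f^{(j)}=\theta_j\chi(\pi_j(z_2))\,d\bar z_2$, which is $\db$-closed. These two open sets cover $\W_g$.

It remains to verify (\ref{goal}). Outside the discs $\Delta_j$ we have $q=0$. On $\Delta_j$,
$$
qh=s_j|g'(a_j)h(a_j)|\,\chi\left(\frac{\z-a_j}{3r_j}\right)\chi(\pi_j(g(\z)))\,
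\overline{\left(\frac{g'(\z)}{g'(a_j)}\right)}\,\frac{h(\z)}{h(a_j)}.
$$
By (\ref{flat}), the product of the last two factors has real part at least $3/4$. For $|\z-a_j|\le r_j/3$ we have $|\pi_j(g(\z))|\le11/30$, so both cutoff factors equal $1$. Therefore $\re(qh)\ge0$ and
$$
\int_{\Delta_j}\re(qh)\,dA\ge\frac{\pi}{12}\,s_jr_j^2\,|g'(a_j)h(a_j)|.
$$
Together with (\ref{sum}), this gives (\ref{goal}).
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$ and $\e>0$. There are a bounded domain $\W\subset\C^n$ and a biholomorphic map $F:\B\to\W$ with the following properties.
\begin{enumerate}
\item[(i)] $F$ extends to a homeomorphism of the closures, $|F(z)-z|<\e$ on $\overline\B$, and $F$ extends biholomorphically across every point of $\p\B$ other than $(1,0,\dots,0)$.
\item[(ii)] There is a $(0,1)$-form $f$, continuous on $\overline\W$, smooth and $\db$-closed on $\W$, such that $\db u=f$ has no bounded solution on $\W$.
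\end{enumerate}
In particular $\p\W$ is real analytic and strongly pseudoconvex except at one point, and $\db$ has no uniform estimates on $\W$.
\end{theorem}

\begin{proof}
We construct a function $g$ that is continuous on $\overline\D$, holomorphic near every point of $\overline\D\setminus\{1\}$, and has $L(g)=\infty$. After multiplication by a small constant we have $|g|<\e$ on $\overline\D$. Then $F=F_g$ satisfies (i), and $\W=\W_g$ satisfies (ii) by Proposition \ref{criterion}.

\medskip
\noindent{\bf Construction of $g$.}
\medskip

Rudin \cite{Rudin55} showed that the derivative of a bounded holomorphic function need not be integrable on $\D$. We need some control of such a function in section 3, so we produce one by the recursion of Fournier \cite{Fournier}.

Let $b_k>0$ satisfy
\begin{equation}\label{bk}
\sum_{k\ge1} b_k^2<\infty,\qquad\sum_{k\ge1} b_k=\infty.
\end{equation}
For the present proof one may take $b_k=1/k$. Define Laurent polynomials by $P_0=0$, $Q_0=1$ and
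$$
P_k=P_{k-1}+b_k\z^{2^k}Q_{k-1},\qquad Q_k=Q_{k-1}-b_k\z^{-2^k}P_{k-1}.
$$
On the unit circle the cross terms in $|P_k|^2+|Q_k|^2$ cancel. So there is a constant $M$ with
\begin{equation}\label{bounded}
|P_k|^2+|Q_k|^2=\prod_{j\le k}(1+b_j^2)\le M^2,\qquad|\z|=1.
\end{equation}
By induction, the exponents in $P_k$ lie in $[1,2^k]$, those in $Q_k$ lie in $[1-2^k,0]$, and $Q_k$ has constant term $1$. Hence the exponents in $P_k-P_{k-1}$ lie in $[2^{k-1}+1,2^k]$, and the coefficient of $\z^{2^k}$ in it is $b_k$. In particular the $P_k$ converge locally uniformly on $\D$ to a function $P$ with $|P|\le M$.

Let $1\le j\le k$ and $N=2^j$. The mean of $|P_k'|$ on the circle $|\z|=r$ is at least $Nb_jr^{N-1}$. On the annulus $1-\frac1N<r<1-\frac1{2N}$ we have $r^N\ge1/4$, so the integral of $|P_k'|$ over this annulus is at least $\pi b_j/4$. The annuli are disjoint, and the same bounds hold for $P$. Therefore
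\begin{equation}\label{large}
\int_\D|P_k'|\,dA\ge\frac\pi4\sum_{j\le k}b_j,\qquad \int_\D|P'|\,dA=\infty.
\end{equation}

Next we concentrate the oscillation at the point $1$. By (\ref{large}), we can choose $k_\nu$ with $L(P_{k_\nu})\ge4^\nu$. For $0<t<1$ let $\tau_t(\z)=(\z-t)/(1-t\z)$. As $t\to1$, we have $\tau_t\to-1$ uniformly on $\{|\z-1|\ge1/\nu\}$. Hence, for $t_\nu$ close enough to $1$, the rational function
$$
g_\nu=2^{-\nu}\left(P_{k_\nu}\circ\tau_{t_\nu}-P_{k_\nu}(-1)\right)
$$
satisfies $|g_\nu|\le2^{1-\nu}M$ on $\overline\D\cup\{|\z-1|\ge1/\nu\}$. Since $L$ is invariant under automorphisms, $L(g_\nu)\ge2^\nu$.

For $c=(c_\nu)\in\ell^\infty$, the series $g_c=\sum c_\nu g_\nu$ converges uniformly on $\overline\D$ and near every point of $\overline\D\setminus\{1\}$. The quantity $L(g_c)$ is the supremum, over $m$ and over $r<1$, of the continuous seminorms
$$
c\longmapsto\int_{|\z|<r}|(g_c\circ m)'|\,dA
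$$
on $\ell^\infty$. It is unbounded on the unit ball of $\ell^\infty$, because $L(g_\nu)\ge2^\nu$. By the uniform boundedness principle, $L(g_c)=\infty$ for some $c$. We take $g=g_c$.
\end{proof}

\section{A sharp condition on the mapping}

We write $\kappa_\W$ for the Kobayashi metric of $\W$ and $k_\W$ for the Kobayashi distance. On the ball, $k_\B(0,z)=\operatorname{artanh}|z|$ and
\begin{equation}\label{metric}
\kappa_\B(z,X)^2=\frac{|X|^2}{\dd(z)}+\frac{|\langle X,z\rangle|^2}{\dd(z)^2}.
\end{equation}
For a biholomorphic map $F$ of $\B$ onto a bounded domain $\W$, put
$$
R_F(z)=\sup\{|F'(z)X|:\ \kappa_\B(z,X)\le1\}.
$$
The Schwarz lemma gives $R_F\le\diam\W$. Let $\varphi_z$ be the standard involution of $\B$ that exchanges $0$ and $z$, and let
$$
K(z,\eta)=\frac{1}{|\varphi_z(\eta)|^{2n-1}\,|1-\langle z,\eta\rangle|^{n+1}}.
$$
This kernel is symmetric. It bounds the kernel of the minimal solution of $\db$ on $\B$, which was computed by Charpentier \cite{Charpentier}. We derive the bound that we need directly.

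\begin{prop}\label{solve}
Let $F$ map $\B$ biholomorphically onto a bounded domain $\W$.
\begin{enumerate}
\item[(a)] For $2\le p<\infty$, every smooth $\db$-closed $(0,1)$-form $f\in L^p(\W)$ equals $\db U$ for a function $U$ with $\|U\|_{L^p}\le C_{n,p}(\diam\W)\|f\|_{L^p}$.
\item[(b)] Suppose that $R_F\le\omega\circ\dd$, where $\omega:(0,1]\to(0,\infty)$ is nondecreasing and $\int_0^1\omega(t)\,dt/t<\infty$. Then $\db$ has uniform estimates on $\W$.
\end{enumerate}
\end{prop}

\begin{proof}
For a $(0,1)$-form $\alpha$ on $\B$, let $|\alpha|_\B(z)$ be the supremum of $|\sum\alpha_j\overline{X_j}|$ over $\kappa_\B(z,X)\le1$. This norm is invariant under automorphisms. Let $u\in L^2(\B)$ be smooth and orthogonal to the holomorphic functions in $L^2(\B)$. We first show that
\begin{equation}\label{pointwise}
|u(z)|\le C\int_\B K(z,\eta)\,|\db u|_\B(\eta)\,dV(\eta).
\end{equation}

For $r<1$, integration by parts gives
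$$
u(0)-\frac1{V(r\B)}\int_{r\B}u\,dV
=-\frac1{nV(\B)}\int_{r\B}\left(|\z|^{-2n}-r^{-2n}\right)\sum_j\bar\z_j\frac{\p u}{\p\bar\z_j}\,dV.
$$
We have $\kappa_\B(\z,\z)=|\z|/\dd(\z)$ and $|\z|^{-2n}-1\le n\dd(\z)|\z|^{-2n}$. The mean of $u$ over $\B$ is zero. Letting $r\to1$, we get (\ref{pointwise}) at $z=0$. For general $z$, apply this case to $(u\circ\varphi_z)\det\varphi_z'$, which is again orthogonal to the holomorphic functions. Then substitute $\z=\varphi_z(\eta)$ and use
$$
|\det\varphi_z'(\eta)|=\dd(z)^{(n+1)/2}\,|1-\langle z,\eta\rangle|^{-n-1}.
$$
This proves (\ref{pointwise}).

Now let $2\le p\le\infty$, and let $f\in L^p(\W)$ be smooth and $\db$-closed. Put $J=\det F'$. It has a holomorphic logarithm on $\B$, which we use to define its powers. Since $\int_\W|J\circ F^{-1}|^{-2}\,dV=V(\B)$, H\"older's inequality shows that the $\db$-closed form $(J^{2/p-1}\circ F^{-1})f$ is in $L^2(\W)$. As $\W$ is bounded and pseudoconvex, this form equals $\db v$ for some $v\in L^2(\W)$, by H\"ormander's theorem \cite{Hormander}. Subtract from $J\cdot(v\circ F)\in L^2(\B)$ its Bergman projection, and call the result $u$. Then $\db u=J^{2/p}F^*f$. So $U=(J^{-2/p}u)\circ F^{-1}$ satisfies
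$$
\db U=f,\qquad\|U\|_{L^p(\W)}=\|u\|_{L^p(\B)},
$$
and (\ref{pointwise}) gives
\begin{equation}\label{transfer}
|u(z)|\le C\int_\B K(z,\eta)\,R_F(\eta)\,|J(\eta)|^{2/p}|f(F(\eta))|\,dV(\eta).
\end{equation}

On the set $\{\eta:|\varphi_z(\eta)|<1/2\}$ we have $\dd(\eta)\approx\dd(z)$. The integral of $K(z,\cdot)$ over this set is at most $C$, as one sees from the substitution $\z=\varphi_z(\eta)$. Outside this set, $K(z,\eta)\le C|1-\langle z,\eta\rangle|^{-n-1}$. There we use the estimates
\begin{equation}\label{FR}
\int_{\p\B}\frac{d\sigma(\xi)}{|1-\langle z,\xi\rangle|^{n+1}}\le\frac C{\dd(z)},\qquad
\int_\B\frac{\dd(\eta)^{-s}\,dV(\eta)}{|1-\langle z,\eta\rangle|^{n+1}}\le\frac{C_s}{\dd(z)^{s}},
\end{equation}
valid for $0<s<1$ \cite[Proposition 1.4.10]{Rudin80}.

The second estimate gives $\int K(z,\eta)\dd(\eta)^{-s}\,dV(\eta)\le C_s\dd(z)^{-s}$. By Schur's test, $K$ defines a bounded operator on $L^p(\B)$ for $1<p<\infty$. The norm of $|J|^{2/p}|f\circ F|$ in $L^p(\B)$ is $\|f\|_{L^p(\W)}$, so (a) follows from (\ref{transfer}).

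For (b), take $p=\infty$. Polar coordinates and the first estimate in (\ref{FR}), applied at the point $rz$, give
$$
\int_\B K(z,\eta)\,\omega(\dd(\eta))\,dV(\eta)\le C\omega(1)+C\int_0^1\frac{\omega(1-r^2)}{1-r^2}\,r\,dr.
$$
The right side is finite and independent of $z$, so (b) also follows from (\ref{transfer}).
\end{proof}

For the identity map $R_F\approx\sqrt\dd$. The next theorem shows that, among majorants that decay no faster than this, the integral condition in (b) cannot be weakened.

\begin{theorem}\label{dini}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(t)/\sqrt t$ nonincreasing. If $\int_0^1\omega(t)\,dt/t=\infty$, then there is a biholomorphic map $F$ of $\B$ onto a bounded domain $\W$ such that $R_F\le C\,\omega\circ\dd$ and $\db$ has no uniform estimates on $\W$.
\end{theorem}

\begin{proof}
Let $\omega_k=\omega(2^{-k})$. This sequence is bounded and $\sum\omega_k=\infty$. By the Abel-Dini theorem, the numbers $b_k=\omega_k/(\omega_1+\dots+\omega_k)$ satisfy (\ref{bk}). Let $P$ be the function built from them in section 2, and take $F=F_P$. By (\ref{large}) and Proposition \ref{criterion}, there are no uniform estimates on $\W_P$.

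The polynomial $P_k-P_{k-1}$ has degree $2^k$, and by (\ref{bounded}) it is at most $C\omega_k$ in modulus on $\D$. Its derivative vanishes to order at least $2^{k-1}$ at $0$. Bernstein's inequality and the Schwarz lemma therefore give
$$
|P'(\z)|\le C\sum_k\omega_k2^k|\z|^{2^{k-1}}.
$$
Put $t=\dd(\z)$ and $x_k=2^kt$. The assumptions on $\omega$ give $\omega_k\le\omega(t)(1+x_k^{-1/2})$. Hence
$$
|P'(\z)|\le C\,\frac{\omega(t)}t\sum_k\left(x_k+\sqrt{x_k}\right)e^{-x_k/4}\le C\,\frac{\omega(t)}t.
$$

Let $\kappa_\B(z,X)\le1$. Inverting the Hermitian form (\ref{metric}), we get $|X|^2\le\dd(z)$ and $|X_1|^2\le\dd(z)\dd(z_1)$. Since $\dd(z)\le\dd(z_1)\le1$, it follows that
$$
|F'(z)X|\le\sqrt{\dd(z)}+C\,\frac{\omega(\dd(z_1))}{\sqrt{\dd(z_1)}}\sqrt{\dd(z)}\le C\,\omega(\dd(z)).
$$
This is the required bound for $R_F$.
\end{proof}

\section{Domains with Lipschitz boundary}

A domain has Lipschitz boundary if, near each boundary point and in suitable orthonormal real coordinates, it is the region on one side of the graph of a Lipschitz function.

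\begin{theorem}\label{lip}
Let $F$ map $\B$ biholomorphically onto a bounded domain $\W\subset\C^n$ with Lipschitz boundary. Then $F$ is H\"older continuous on $\B$, and $\db$ has uniform estimates on $\W$.
\end{theorem}

\begin{proof}
Let $d(x)$ be the distance from $x$ to $\p\W$, and let $x_0=F(0)$. We will find $\beta,\e>0$ such that, for $x\in\W$ near $\p\W$,
\begin{gather}
\beta\log\frac1{d(x)}-C\le k_\W(x_0,x)\le C\log\frac1{d(x)},\label{dist}\\
|X|\le C\,d(x)^\e\,\kappa_\W(x,X),\qquad X\in\C^n.\label{power}
\end{gather}
The upper bound in (\ref{dist}) shows that $d(F(z))$ is at most a constant times a positive power of $\dd(z)$. Since $F$ preserves the Kobayashi metric, (\ref{power}) then gives $R_F\le C\dd^\alpha$ for some $0<\alpha<1$. Uniform estimates follow from Proposition \ref{solve}(b). Moreover $|F'|\le C\dd^{\alpha-1}$, so $F$ is H\"older continuous by the Hardy-Littlewood lemma.

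Because $\p\W$ is compact and Lipschitz, there are $r,\gamma\in(0,1)$ with the following property. Each $p\in\p\W$ has a unit vector $\nu$ such that
\begin{equation}\label{cone}
y+v\in\W\qquad\text{whenever } y\in\W,\ |y-p|<3r,\ v\in\Gamma,
\end{equation}
where $\Gamma=\{v\in\C^n:|v-t\nu|\le\gamma t\text{ for some }0\le t\le r\}$.

\medskip
\noindent{\bf Estimate of the distance.}
\medskip

Let $d(x)<r$ and let $p$ be a nearest boundary point. By (\ref{cone}),
$$
d(x+t\nu)\ge\max\{\gamma t,\,d(x)-t\},\qquad0\le t\le r.
$$
In particular $x+r\nu$ lies in a fixed compact subset of $\W$. Integrating $\kappa_\W(y,\nu)\le1/d(y)$ along the segment from $x$ to $x+r\nu$, we get the upper bound in (\ref{dist}).

Harrington \cite{Harrington} proved that a bounded pseudoconvex domain with Lipschitz boundary carries a plurisubharmonic function $\rho$ with $C^{-1}d^\eta\le-\rho\le Cd^\eta$ for some $\eta>0$. The Hopf lemma, applied to $\rho\circ F$ on $\B$, gives $1-|z|\le Cd(F(z))^\eta$. This is the lower bound in (\ref{dist}), with $\beta=\eta/2$.

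\medskip
\noindent{\bf Estimate of the metric near a good point.}
\medskip

Fix $\lambda\in(1/2,1)$ so close to $1$ that
\begin{equation}\label{eps}
\e:=\log\frac1\lambda\le\frac{\beta^2\gamma^2}{256}.
\end{equation}
Call $p\in\p\W$ \emph{good} if it has a neighborhood $W$ such that every holomorphic map $\phi:\D\to\W$ with $\phi(0)\in W$ satisfies
$$
|\phi(\z)-\phi(0)|<r,\qquad|\z|\le\lambda.
$$
The good points form an open subset of $\p\W$. We prove (\ref{power}) near a good point $p$. In this step the constants $C$ may depend on $p$.

We may assume that $W=\{|y-p|<2t_0\}$ with $0<t_0\le r$. If $\phi:\D\to\W$ has $\phi(0)\in W$ and $v\in\Gamma$, then (\ref{cone}) shows that $\z\mapsto\phi(\lambda\z)+v$ maps $\D$ into $\W$. This is the argument of Royden's localization lemma \cite{Royden}, and it gives
\begin{equation}\label{push}
\kappa_\W(y+v,X)\le\lambda^{-1}\kappa_\W(y,X),\qquad y\in W\cap\W,\ v\in\Gamma.
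\end{equation}

Fix $x\in\W$ with $|x-p|<t_0$, and a unit vector $X$. For those $\z\in\C$ with $x+\z\nu\in\W$, put
$$
\psi(\z)=\log\kappa_\W(x+\z\nu,X),\qquad \mu(\z)=\kappa_\W(x+\z\nu,\nu).
$$
These functions are smooth, and we claim that
\begin{equation}\label{curv}
\Delta\psi\ge2\mu^2.
\end{equation}
To check this at $\z_0$, choose a biholomorphic map $G:\W\to\B$ with $G(x+\z_0\nu)=0$. Put $Z(\z)=G(x+\z\nu)$ and $Y(\z)=G'(x+\z\nu)X$. By (\ref{metric}),
$$
\psi\ge\log|Y|+\tfrac12|Z|^2,
$$
with equality at $\z_0$. Since $\log|Y|$ is subharmonic, $\Delta\psi(\z_0)\ge2|Z'(\z_0)|^2=2\mu(\z_0)^2$. The case $X=\nu$ of (\ref{curv}) shows that $\log\mu$ is subharmonic, and hence so is $\mu^2$.

Let $t_j=2^{-j}t_0$ and $a_j=t_j\mu(t_j)$. Let $D_j$ be the closed disc with center $t_j$ and radius $\rho_j=\gamma t_{j+1}$. For $\z\in D_j$ the vector $(\z-t_{j+1})\nu$ belongs to $\Gamma$. So (\ref{push}), with $y=x+t_{j+1}\nu$, gives $\psi\le\psi(t_{j+1})+\e$ on $D_j$. We combine this with Green's formula, (\ref{curv}), and the sub-mean value property of $\mu^2$:
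\begin{equation}\label{step}
\begin{split}
\psi(t_{j+1})+\e-\psi(t_j)
&\ge\frac1{2\pi}\int_{D_j}\log\frac{\rho_j}{|\z-t_j|}\,\Delta\psi\,dA\\
&\ge\frac{\rho_j^2}2\,\mu(t_j)^2=\frac{\gamma^2}8\,a_j^2.
\end{split}
\end{equation}

Choose $N\ge1$ with $t_N\le d(x)<2t_N$. By (\ref{push}), $\mu\le2\mu(t_j)$ on the interval $[t_j,t_{j-1}]$. We have $d(x+t_N\nu)<3t_N$ and $d(x+t_0\nu)\ge\gamma t_0$. Thus the lower bound in (\ref{dist}) gives
$$
2\sum_{j=1}^Na_j\ge k_\W(x+t_N\nu,\,x+t_0\nu)\ge\beta N\log2-C.
$$
If $x$ is close enough to $p$, then $N$ is large and $\sum_{j=1}^Na_j\ge\beta N/4$. By the Cauchy-Schwarz inequality, $\sum_{j=1}^Na_j^2\ge\beta^2N/16$. Summing (\ref{step}) over $1\le j\le N$ and using (\ref{eps}), we get
$$
\psi(t_{N+1})-\psi(t_1)\ge\left(\frac{\beta^2\gamma^2}{128}-\e\right)N\ge\e N.
$$
Now $\psi(t_{N+1})\le\psi(0)+\e$ by (\ref{push}), and $\psi(t_1)\ge-\log\diam\W$. Also $N\ge\log(t_0/d(x))$. Hence
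$$
\log\kappa_\W(x,X)=\psi(0)\ge\e\log\frac1{d(x)}-C.
$$
This is (\ref{power}) near $p$.

\medskip
\noindent{\bf Every boundary point is good.}
\medskip

Suppose that the compact set $S$ of boundary points that are not good is nonempty. Choose $p\in S$ with $|p|$ maximal. There are holomorphic maps $\phi_k:\D\to\W$ with
$$
\phi_k(0)\to p,\qquad\max_{|\z|\le\lambda}|\phi_k(\z)-\phi_k(0)|\ge r.
$$
After passing to a subsequence, they converge locally uniformly to a nonconstant holomorphic map $\phi$ with $\phi(0)=p$. For each $\z\in\D$,
$$
k_\W(x_0,\phi_k(\z))\ge k_\W(x_0,\phi_k(0))-\operatorname{artanh}|\z|\longrightarrow\infty.
$$
So $\phi(\D)\subset\p\W$. If the point $\phi(\z)$ is good, then (\ref{power}) holds near it, and
$$
|\phi_k'(\z)|\le\frac{C\,d(\phi_k(\z))^\e}{1-|\z|^2}\longrightarrow0.
$$
Hence $\phi(\z)\in S$ whenever $\phi'(\z)\ne0$. Such $\z$ are dense in $\D$ and $S$ is closed, so $\phi(\D)\subset S$. Then $|\phi|^2$ attains its maximum at $0$, which forces $\phi$ to be constant. This is a contradiction.

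Thus (\ref{power}) holds near every boundary point, with the same $\e$. By compactness it holds near all of $\p\W$, and the theorem follows.
\end{proof}

\end{document}
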